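\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\renewcommand{\baselinestretch}{1.2}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\llb}{[\![}
\newcommand{\rrb}{]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The weighted Leptin--Herz theorem through weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
S.~\"Oztop, V.~Runde, and N.~Spronk showed that a locally compact group $G$ is amenable precisely when some, or equivalently each, of its Beurling--Fig\`a-Talamanca--Herz algebras $A_p(G,\omega)$ has a bounded approximate identity. We give a short and elementary proof. The products of a coefficient function with our candidate for an approximate identity approach the image of a ball of $L^p(G)$ under a bounded linear map. This image is weakly compact, so that only pointwise convergence has to be checked.
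\end{abstract}

{\small
\noindent\textit{Keywords}: amenability; Beurling--Fig\`a-Talamanca--Herz algebra; bounded approximate identity; Reiter's property; weak compactness; weight inverse.

\smallskip\noindent
2020 \textit{Mathematics Subject Classification}: Primary 43A15; Secondary 43A07, 46J10.\par}

\section*{Introduction}

Every continuous submultiplicative function $\omega \colon G \to [1,\infty)$ on a locally compact group $G$ determines a \emph{Beurling algebra} $L^1(G,\omega) = \omega^{-1}L^1(G)$, and this algebra always has a bounded approximate identity (\cite[Proposition 3.7.7]{RSt}). On the dual side, the answer depends on the group. By theorems of H.~Leptin (\cite{Lep}) for $p=2$ and of C.~Herz (\cite{Her2}) for $p \in (1,\infty)$, the Fig\`a-Talamanca--Herz algebra $A_p(G)$ has a bounded approximate identity exactly when $G$ is amenable.

Weighted Fourier algebras were introduced by H.~H.~Lee and E.~Samei (\cite{LS}) and, for compact groups, by J.~Ludwig, N.~Spronk, and L.~Turowska (\cite{LST}). In \cite{ORS}, S.~\"Oztop, V.~Runde, and N.~Spronk defined weighted algebras $A_p(G,\omega)$ for all $p \in (1,\infty)$. Their starting point is an operator $w$ on $L^p(G)$ that stands in for $\omega^{-1}$, with submultiplicativity encoded by a contraction $\Omega$ on $L^p(G \times G)$. Their main result, \cite[Theorem 4.6]{ORS}, is that the Leptin--Herz theorem holds for each of these algebras. The case $p=2$ reappears, credited to \cite{ORS}, in recent work on multipliers (\cite[Proposition 8.1]{AGST}).

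The classical argument is not available, because one cannot count on the compactly supported functions being dense in $A_p(G,\omega)$. The proof in \cite{ORS} therefore computes a weak limit. It extends the augmentation character to the multipliers of the $p$-pseudofunctions with the help of a theorem of M.~Cowling (\cite{Cow}), shows that these multipliers act asymptotically as scalars on Reiter nets in $L^p(G)$, and determines the asymptotic behavior of $\Omega^\ast$ along Reiter nets in the dual space. These facts are then combined and tested against an arbitrary $p$-pseudomeasure.

This note proves the same theorem, in full generality, without that computation:
\begin{itemize}
\item no asymptotic information on $\Omega$ is needed, only its boundedness and the identity that defines it;
\item characters, Cowling's theorem, and $p$-operator spaces do not occur;
\item neither the unweighted theorem nor any result of \cite{ORS} is assumed. Beyond basic functional analysis, we quote only Reiter's property and the passage from weak to norm approximate identities.
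\end{itemize}

The new ingredient is a compactness argument. We take a bounded net $(e_\alpha)_\alpha$ of coefficient functions that tends to $1$ pointwise. For a coefficient function $u$, the products $ue_\alpha$ turn out to depend, up to an error tending to zero in norm, boundedly and linearly on a single vector of $L^p(G)$. As $L^p(G)$ is reflexive, pointwise convergence $ue_\alpha \to u$ then implies weak convergence.

The remaining ideas are borrowed. Combining Reiter nets with the operator $W_p$ below, and aiming at a weak approximate identity, are both from \cite{ORS}. Our product formula is a concrete form of the one in the proof of \cite[Theorem 3.2]{ORS}, obtained by Herz's method for $A_p(G)$ (\cite{Her1}). The vectors $\zeta_\alpha$ in Proposition~\ref{prop:weak} come from slices of $W_p\Omega$; for $p=2$, such slices were used for another purpose by O.~Giselsson and L.~Turowska (\cite[Section 2]{GT}). The deduction of amenability is the classical argument with powers and uniform convexity (compare \cite{Day}).

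\section{Beurling--Fig\`a-Talamanca--Herz algebras through coefficient functions}

Let $G$ be a locally compact group with a left Haar measure, and let $p,q \in (1,\infty)$ satisfy $\frac1p+\frac1q=1$. We pair $L^p$ with $L^q$ bilinearly. Left translation on $L^p(G)$ is written $(\lambda_p(x)\xi)(y) := \xi(x^{-1}y)$, so that $\lambda_p(x)^\ast = \lambda_q(x^{-1})$, and $\lambda_p(k) := \int_G k(x)\lambda_p(x)\,dx$ for $k \in L^1(G)$. The norm closure and the weak$^\ast$ closure of $\lambda_p(L^1(G))$ in $\mathcal{B}(L^p(G))$ are denoted by $\PF_p(G)$ and $\PM_p(G)$. The algebra $\mathcal{M}(\PF_p(G))$ consists of those elements of $\PM_p(G)$ that multiply $\PF_p(G)$ into itself from both sides.

The canonical predual $A_p(G)$ of $\PM_p(G)$ is regarded as a space of functions via $f(x) = \langle f,\lambda_p(x)\rangle$. Its elements are the sums
\[
  f = \sum_{n=1}^\infty \langle \lambda_p(\cdot)\xi_n,\eta_n\rangle \qquad\text{with}\qquad \sum_{n=1}^\infty \|\xi_n\|_p\|\eta_n\|_q < \infty,
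\]
and $\|f\|_{A_p}$ is the infimum of the second sum over all such representations. An operator $T \in \PM_p(G)$ acts on $A_p(G)$ by $\langle Tf,S\rangle := \langle f,ST\rangle$ for $S \in \PM_p(G)$. This amounts to replacing each $\xi_n$ by $T\xi_n$.

We identify $\bxi \in L^p(G\times G)$ with the $L^p(G)$-valued function $y \mapsto \bxi(\cdot,y)$; the operator $T \otimes 1$ applies $T$ to each of its values. The formula $(W_p\bxi)(x,y) := \bxi(x,xy)$ defines an invertible isometry of $L^p(G\times G)$ with $(W_p^{-1})^\ast = W_q$. The co-multiplication of $\PM_p(G)$ is
\[
  \hat{\Gamma}_p T := W_p^{-1}(T\otimes 1)W_p,
\]
and substitution shows that $\hat{\Gamma}_p\lambda_p(x) = \lambda_p(x)\otimes\lambda_p(x)$ for $x \in G$.

The following is \cite[Definition 3.1]{ORS}, where $w$ is denoted by $\omega^{-1}$.

\begin{definition}\label{def:weight}
A contraction $w \in \mathcal{M}(\PF_p(G))$ is called a \emph{weight inverse} if
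\begin{enumerate}[\rm (a)]
\item both $\PF_p(G)w$ and $w\PF_p(G)$ are norm dense in $\PF_p(G)$, and
\item $w\otimes w = (\hat{\Gamma}_p w)\Omega$ for some contraction $\Omega \in \PM_p(G\times G)$.
\end{enumerate}
Its \emph{Beurling--Fig\`a-Talamanca--Herz algebra} is $A_p(G,\omega) := wA_p(G)$, normed by $\|wf\|_\omega := \|f\|_{A_p}$.
\end{definition}

The norm is well defined: if $wf=0$, then $f$ annihilates $\PF_p(G)w$, hence $\PF_p(G)$, hence $\PM_p(G)$. So $A_p(G,\omega)$ is a Banach space of functions on $G$, and
\begin{equation}\label{eq:norms}
  |u(x)| \leq \|u\|_{A_p} \leq \|u\|_\omega \qquad (u \in A_p(G,\omega),\ x \in G).
\end{equation}

Given a weight inverse $w$, we define the \emph{coefficient functions}
\[
  [\xi,\eta](x) := \langle \lambda_p(x)w\xi,\eta\rangle \qquad (\xi \in L^p(G),\ \eta \in L^q(G),\ x \in G).
\]
Then $[\cdot,\cdot]$ is a contractive bilinear map into $A_p(G,\omega)$, and each $u \in A_p(G,\omega)$ is a sum $\sum_n[\xi_n,\eta_n]$ with $\sum_n\|\xi_n\|_p\|\eta_n\|_q$ as close to $\|u\|_\omega$ as we please. For $\bxi \in L^p(G\times G)$ and $\bfeta \in L^q(G\times G)$, we put
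\[
  \llb \bxi,\bfeta \rrb := \int_G [\bxi(\cdot,y),\bfeta(\cdot,y)]\,dy.
\]
By H\"older's inequality, this is a Bochner integral in $A_p(G,\omega)$, and
\begin{equation}\label{eq:holder}
  \|\llb \bxi,\bfeta \rrb\|_\omega \leq \|\bxi\|_p\|\bfeta\|_q.
\end{equation}
Its value at $x \in G$ is $\langle(\lambda_p(x)w\otimes 1)\bxi,\bfeta\rangle$.

\begin{lemma}\label{lem:product}
Let $w$ be a weight inverse. For $\xi,\xi' \in L^p(G)$ and $\eta,\eta' \in L^q(G)$, we have
\begin{equation}\label{eq:product}
  [\xi,\eta]\,[\xi',\eta'] = \llb W_p\Omega(\xi\otimes\xi'),\,W_q(\eta\otimes\eta') \rrb.
\end{equation}
In particular, $A_p(G,\omega)$ is a Banach algebra under pointwise multiplication.
\end{lemma}

\begin{proof}
For $x \in G$, Definition~\ref{def:weight}(b) gives
\[
  \lambda_p(x)w\otimes\lambda_p(x)w = (\hat{\Gamma}_p\lambda_p(x))(\hat{\Gamma}_p w)\Omega = W_p^{-1}(\lambda_p(x)w\otimes 1)W_p\Omega.
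\]
Applying this to $\xi\otimes\xi'$ and pairing with $\eta\otimes\eta'$ yields \eqref{eq:product} at $x$. By \eqref{eq:holder}, the product in \eqref{eq:product} has norm at most $\|\xi\|_p\|\eta\|_q\|\xi'\|_p\|\eta'\|_q$, and the last claim follows by summation.
\end{proof}

\section{The weighted Leptin--Herz theorem}

The group $G$ is \emph{amenable} if $L^\infty(G)$ has a left invariant mean. We use two standard facts.
\begin{itemize}
\item[(R)] If $G$ is amenable, then it has Reiter's property $(P_q)$ (\cite[Theorem 6.14]{Pie}): there is a net $(\eta_\alpha)_\alpha$ of unit vectors in $L^q(G)$ such that $\|\lambda_q(x)\eta_\alpha-\eta_\alpha\|_q \to 0$ uniformly on compact subsets of $G$. We call this a \emph{Reiter net}.
\item[(W)] If a commutative Banach algebra $A$ contains a bounded net $(e_\alpha)_\alpha$ with $ue_\alpha \to u$ weakly for each $u \in A$, then $A$ has a bounded approximate identity (\cite[Proposition 11.4]{BD}). One simply applies Mazur's theorem to $(u_1e_\alpha,\dots,u_ne_\alpha)$ in $A^n$.
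\end{itemize}

We first approximate the constant function $1$ pointwise.

\begin{lemma}\label{lem:one}
Let $w$ be a weight inverse, and let $(\eta_\alpha)_\alpha$ be a Reiter net in $L^q(G)$. After passing to a tail of this net, there is a bounded net $(\xi_\alpha)_\alpha$ in $L^p(G)$ such that $[\xi_\alpha,\eta_\alpha] \to 1$ pointwise on $G$.
\end{lemma}

\begin{proof}
Fix $k \in \mathcal{C}_c(G)$ with $\int_G k = 1$. By Definition~\ref{def:weight}(a), there is $a \in \PF_p(G)$ with $\|\lambda_p(k)-wa\| \leq \frac12$. Since $\lambda_p(k)^\ast\eta_\alpha-\eta_\alpha = \int_G k(x)(\lambda_q(x^{-1})\eta_\alpha-\eta_\alpha)\,dx \to 0$, we have
\[
  \|a\|\,\|w^\ast\eta_\alpha\|_q \geq \|(wa)^\ast\eta_\alpha\|_q \geq \|\lambda_p(k)^\ast\eta_\alpha\|_q-\tfrac12 \to \tfrac12.
\]
For large $\alpha$, we can therefore choose $\xi_\alpha \in L^p(G)$ with $\|\xi_\alpha\|_p \leq 3\|a\|$ and $\langle\xi_\alpha,w^\ast\eta_\alpha\rangle = 1$. Then
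\[
  [\xi_\alpha,\eta_\alpha](x)-1 = \langle w\xi_\alpha,\lambda_q(x^{-1})\eta_\alpha-\eta_\alpha\rangle \to 0 \qquad (x \in G). \qedhere
\]
\end{proof}

Compactness now does the rest.

\begin{proposition}\label{prop:weak}
Let $(\xi_\alpha)_\alpha$ and $(\eta_\alpha)_\alpha$ be as in Lemma~\ref{lem:one}, and set $e_\alpha := [\xi_\alpha,\eta_\alpha]$. Then $(e_\alpha)_\alpha$ is bounded in $A_p(G,\omega)$, and $ue_\alpha \to u$ weakly for each $u \in A_p(G,\omega)$.
\end{proposition}

\begin{proof}
The net is bounded because $\|e_\alpha\|_\omega \leq \|\xi_\alpha\|_p$. By linearity and density, we may thus suppose that $u = [\xi,\eta]$ with $\xi \in L^p(G)$ and $\eta \in \mathcal{C}_c(G)$. The vectors $\bxi_\alpha := W_p\Omega(\xi\otimes\xi_\alpha)$ are bounded in $L^p(G\times G)$, and by \eqref{eq:product},
\[
  ue_\alpha = \llb \bxi_\alpha,W_q(\eta\otimes\eta_\alpha) \rrb.
\]
Since $(\eta_\alpha)_\alpha$ is a Reiter net,
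\[
  \|W_q(\eta\otimes\eta_\alpha)-\eta\otimes\eta_\alpha\|_q^q = \int_G |\eta(x)|^q\,\|\lambda_q(x^{-1})\eta_\alpha-\eta_\alpha\|_q^q\,dx \to 0.
\]
Also, by bilinearity,
\[
  \llb \bxi_\alpha,\eta\otimes\eta_\alpha \rrb = [\zeta_\alpha,\eta], \qquad\text{where}\qquad \zeta_\alpha := \int_G \eta_\alpha(y)\,\bxi_\alpha(\cdot,y)\,dy \in L^p(G)
\]
satisfies $\|\zeta_\alpha\|_p \leq \|\bxi_\alpha\|_p$ by H\"older's inequality. In view of \eqref{eq:holder}, we have found a bounded net $(\zeta_\alpha)_\alpha$ in $L^p(G)$ with
\begin{equation}\label{eq:key}
  \|ue_\alpha-[\zeta_\alpha,\eta]\|_\omega \to 0.
\end{equation}

As $L^p(G)$ is reflexive, every subnet has a further subnet along which $\zeta_\alpha$ converges weakly to some $\zeta \in L^p(G)$. The map $[\cdot,\eta]$ is bounded and linear, so \eqref{eq:key} shows that $ue_\alpha \to [\zeta,\eta]$ weakly along this subnet, and hence pointwise by \eqref{eq:norms}. But $e_\alpha \to 1$ pointwise, so $[\zeta,\eta] = u$. Thus every subnet of $(ue_\alpha)_\alpha$ has a subnet converging weakly to $u$, which means that $ue_\alpha \to u$ weakly.
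\end{proof}

We arrive at the theorem of \"Oztop, Runde, and Spronk.

\begin{theorem}
For any locally compact group $G$, these three conditions are equivalent:
\begin{enumerate}[\rm (i)]
\item $G$ is amenable;
\item $A_p(G,\omega)$ has a bounded approximate identity for all $p \in (1,\infty)$ and all weight inverses in $\mathcal{M}(\PF_p(G))$;
\item $A_p(G,\omega)$ has a bounded approximate identity for some $p \in (1,\infty)$ and some weight inverse in $\mathcal{M}(\PF_p(G))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Take a Reiter net from (R), and apply Lemma~\ref{lem:one}, Proposition~\ref{prop:weak}, and (W).

(ii) $\Longrightarrow$ (iii): The identity operator is a weight inverse.

(iii) $\Longrightarrow$ (i): Let $(e_\alpha)_\alpha$ be an approximate identity for $A_p(G,\omega)$ bounded by $C$. For each $x \in G$, we have $\lambda_p(x)w \neq 0$, so some coefficient function is non-zero at $x$. Hence $e_\alpha \to 1$ pointwise.

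Let $F \subset G$ be a finite set containing the neutral element $1_G$, and put $T := |F|^{-1}\sum_{x\in F}\lambda_p(x)$. Each power $T^m$ is a convex combination of translations, so \eqref{eq:norms} gives
\[
  1 = \lim_\alpha\,\langle e_\alpha,T^m\rangle \leq C\|T\|^m \qquad (m \in \mathbb{N}).
\]
It follows that $\|T\| = 1$. Choose unit vectors $\xi_j \in L^p(G)$ with $\|T\xi_j\|_p \to 1$. For $x \in F\setminus\{1_G\}$, we obtain
\[
  \|\lambda_p(x)\xi_j+\xi_j\|_p \geq |F|\,\|T\xi_j\|_p-(|F|-2) \to 2,
\]
and so $\|\lambda_p(x)\xi_j-\xi_j\|_p \to 0$ by uniform convexity. As $F$ was arbitrary, there is a net $(\xi_\beta)_\beta$ of unit vectors with $\|\lambda_p(x)\xi_\beta-\xi_\beta\|_p \to 0$ for all $x \in G$. The inequality $|s^p-t^p| \leq p|s-t|(s^{p-1}+t^{p-1})$ for $s,t \geq 0$ and H\"older's inequality yield
\[
  \bigl\|\,|\lambda_p(x)\xi_\beta|^p-|\xi_\beta|^p\bigr\|_1 \leq 2p\,\|\lambda_p(x)\xi_\beta-\xi_\beta\|_p \to 0 \qquad (x \in G).
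\]
Any weak$^\ast$ cluster point of $(|\xi_\beta|^p)_\beta$ in $L^\infty(G)^\ast$ is therefore a left invariant mean.
\end{proof}

\renewcommand{\baselinestretch}{1.0}
\end{document}
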